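\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{PSL(2,\C)}
\newcommand{\wS}{\widetilde S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Cor}[Definition]{Corollary}

\title{On the uniformization of complex metrics on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

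The classical Uniformization Theorem needs no hypothesis: on any surface, any Riemannian metric can be multiplied by a function so that its curvature becomes constant. In their study of immersions into $SL(2,\C)$, Bonsante and El Emam \cite{BE} consider the same problem for \emph{complex metrics}, the smooth fields of non-degenerate symmetric $\C$-bilinear forms on $\C TS=TS\otimes\C$. Such a metric has a Levi-Civita connection and a complex-valued curvature. Two complex metrics are \emph{conformal} if they differ by a smooth factor $\lambda\colon S\to\C^*$.

At a point $x$, a complex metric has two isotropic lines. They are points of the sphere $\mathbb P(\C T_xS)$, in which the real directions form a circle. We call the metric \emph{elliptic} if these points never lie on the circle, that is, if no non-zero real vector is isotropic. As in \cite{BE}, it is \emph{positive} if they always lie on opposite sides of the circle. The following is proved in \cite[\S 1.5 and \S 6.3]{BE}.

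\begin{Theorem*}[Bonsante -- El Emam]
If $\chi(S)<0$, every positive complex metric on $S$ is conformal to one of curvature $-1$ with quasi-Fuchsian monodromy.
\end{Theorem*}

The proof applies Bers' theorem \cite{Bers} to two complex structures determined by the metric. It therefore needs $S$ to be oriented and the two structures to be quasiconformally equivalent, which is automatic when $S$ is closed. Later work, such as \cite{E,ES}, uses the result for closed oriented surfaces of genus at least two, and we know of no extension of it.

Here we determine how far the hypotheses of this theorem can be removed. In outline:
\begin{itemize}
\item every assumption on the surface can be dropped;
\item positivity can be weakened to ellipticity, and the theorem holds on no larger open set of complex metrics;
\item without positivity, the constant $-1$ can still be prescribed on closed surfaces, but not on the plane;
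\item even with the condition on the monodromy, one conformal class can contain infinitely many solutions.
\end{itemize}
Surfaces are smooth, connected, second countable and without boundary. They may be non-orientable or of infinite type, and \emph{open} means non-compact.

\subsection{Positive complex metrics}
Section \ref{sec:positive} is devoted to the following result.

\begin{theoremintro}\label{thm:positive}
Let $S$ be any surface. Every positive complex metric on $S$ is conformal to a complex metric of constant curvature $-1$.

If $\pi_1(S)$ is not virtually abelian, the latter can be chosen with discrete and faithful monodromy.
\end{theoremintro}

In particular the trichotomy of the Riemannian theory disappears: the same constant works for the sphere, the torus and the plane. This agrees with the Gauss--Bonnet Theorem of \cite{BE}, because the area of a complex metric can be negative or zero.

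When $\pi_1(S)$ is not virtually abelian, we take a limit of quasiconformal deformations. This device is classical, and simultaneous uniformization and welding beyond the quasiconformal setting have been studied by Hamilton \cite{H1,H2}. Seven surfaces remain, and we treat them by direct constructions.

\subsection{The optimal hypothesis on the metric}
In Section \ref{sec:beyond} we drop positivity. Let us say that a complex metric is \emph{uniformizable} if it is conformal to one of constant curvature.

\begin{theoremintro}\label{thm:elliptic}
Let $g$ be a complex metric on any surface $S$.
\begin{itemize}
\item[1)] If $g$ is elliptic, then it is uniformizable. The curvature can be taken to be $-1$ if $S$ is closed, and $0$ if $S$ is open.
\item[2)] If $g$ has a non-zero real isotropic vector at $x_0$, there are arbitrarily $C^\infty$-small perturbations of $g$, supported in any given neighbourhood of $x_0$, which are not uniformizable on any neighbourhood of $x_0$.
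\end{itemize}
Hence, in the Whitney $C^\infty$ topology, the interior of the set of uniformizable complex metrics is exactly the set of elliptic ones.
\end{theoremintro}

Part 2) adapts Nirenberg's construction of complex vector fields without first integrals \cite{N}; see also \cite{JT,HN}. Some non-elliptic metrics, for instance flat Lorentzian ones, are of course uniformizable.

These two theorems suggest that every elliptic metric should be conformal to one of curvature $-1$. This is false.

\begin{theoremintro}\label{thm:plane}
There is an elliptic complex metric on $\R^2$ which is not conformal to any metric of non-zero constant curvature.
\end{theoremintro}

The idea comes from Wermer's totally real disc in $\C^2$ whose boundary also bounds a holomorphic disc \cite{HW}. We do not characterize the non-positive elliptic metrics on open surfaces for which a non-zero constant can be attained.

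\subsection{The number of uniformizing metrics}
El Emam and Sagman \cite{ES} remark, without a full construction, that a conformal class may contain metrics of curvature $-1$ other than the one given by Bers' theorem. In Section \ref{sec:infinite} we prove that not even finiteness holds.

\begin{theoremintro}\label{thm:infinite}
Let $S$ be a closed orientable surface of genus at least two. There is a smooth family $(\mathcal C_t)_{t\in\R}$ of conformal classes of positive complex metrics on $S$ such that $\mathcal C_0$ contains a Riemannian metric, and each $\mathcal C_t$ with $t\ne0$ contains infinitely many metrics of curvature $-1$ with pairwise non-conjugate Fuchsian monodromies.
\end{theoremintro}

We use $2\pi$-grafting \cite{Go}. Tanigawa \cite{T} showed that a closed Riemann surface carries infinitely many projective structures with Fuchsian holonomy, and Baba \cite{Ba} showed that two distinct marked Riemann surfaces carry infinitely many pairs of projective structures with a common holonomy. Such a pair defines a metric only if its two developing maps are nowhere equal. The point of Theorem \ref{thm:infinite} is that one identification of the two surfaces achieves this for infinitely many pairs at once.

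\section{Elliptic complex metrics and developing maps}

Throughout the paper $\Gamma=\pi_1(S)$ acts on the universal cover $\wS$. A product of $1$-forms written $\alpha\cdot\beta$ is the symmetric one. Multiplying a metric by a constant $c\in\C^*$ divides its curvature by $c$, so all non-zero constant curvatures are equivalent for our purposes.

\subsection{The two complex structures}
Let $g$ be elliptic. On $\wS$ its isotropic lines form two smooth line fields $L_1,L_2$, which determine the conformal class. Since $L_j\neq\overline{L_j}$ at every point, $L_j$ is the antiholomorphic tangent bundle of a unique complex structure $J_j$. Thus a function is $J_j$-holomorphic exactly when its differential vanishes on $L_j$.

The metric is positive if and only if $J_1$ and $J_2$ induce opposite orientations; compare \cite[\S 6.1]{BE}. An element of $\Gamma$ either preserves both structures or exchanges them, and we let $\Gamma^+$ be the subgroup of those preserving both. If $g$ is positive, $\Gamma^+$ consists of the orientation-preserving elements. If $g$ is not positive, $\Gamma$ preserves the common orientation of $J_1$ and $J_2$, so $S$ is orientable.

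\begin{Lemma}\label{lem:torus}
A closed surface carrying a non-positive elliptic metric is a torus.
\end{Lemma}
\begin{proof}
On the closed oriented surface $S^+=\wS/\Gamma^+$, both $L_1$ and $L_2$ have degree $-\chi(S^+)$. Their direct sum is $\C TS^+$, which has degree zero. Hence $\chi(S)=0$, and $S$ is orientable.
\end{proof}

\subsection{Developing maps}
We will use the following consequence of the Gauss--Codazzi Theorem of Bonsante and El Emam.

\begin{Theorem}[{\cite[\S 2.4 and \S 4.2]{BE}}]\label{thm:dev}
A complex metric on a simply connected surface has constant curvature $-1$ if and only if it can be written as
\begin{equation}\label{eq:metric}
-\frac{4}{(f_1-f_2)^2}\,df_1\cdot df_2
\end{equation}
for smooth maps $f_1,f_2$ to $\CP$ which are nowhere equal. The tensor \eqref{eq:metric} is unchanged if the two maps are exchanged or composed with the same M\"obius map, and it determines $(f_1,f_2)$ up to these operations.
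\end{Theorem}

\begin{Definition}
A \emph{uniformizing pair} for an elliptic metric is a pair of maps $f_1,f_2\colon\wS\to\CP$ such that:
\begin{itemize}
\item $f_j$ is $J_j$-holomorphic and locally injective;
\item $f_1(x)\ne f_2(x)$ for all $x\in\wS$;
\item for each $\gamma\in\Gamma$ there is $\rho(\gamma)\in\PSL$ with
\[
(f_1\circ\gamma,\ f_2\circ\gamma)=
\begin{cases}
(\rho(\gamma)\circ f_1,\ \rho(\gamma)\circ f_2)&\text{if }\gamma\in\Gamma^+,\\
(\rho(\gamma)\circ f_2,\ \rho(\gamma)\circ f_1)&\text{otherwise.}
\end{cases}
\]
\end{itemize}
We call $\rho$ the \emph{monodromy}. It suffices to check the last condition on generators.
\end{Definition}

For a uniformizing pair, \eqref{eq:metric} is $\Gamma$-invariant and has isotropic lines $L_1,L_2$. It therefore descends to a metric of curvature $-1$ on $S$ conformal to $g$. All our metrics of curvature $-1$ will be obtained in this way.

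In the opposite direction, we will need a local statement which does not assume ellipticity.

\begin{Lemma}\label{lem:integral}
Let $\alpha,\beta$ be pointwise independent complex $1$-forms. If $\alpha\cdot\beta$ is uniformizable near $x_0$, then near $x_0$ there are smooth functions $f,\kappa$ with $df=\kappa\alpha$ and $\kappa(x_0)\ne0$.
\end{Lemma}
\begin{proof}
If the constant curvature is not zero, then by Theorem \ref{thm:dev} the tensor $\alpha\cdot\beta$ is locally a non-zero multiple of $df_1\cdot df_2$. One of $df_1,df_2$ is then a non-zero multiple of $\alpha$.

If the constant is zero, the Levi-Civita connection is flat, so $\alpha(x_0)$ extends to a local parallel $1$-form. This form is closed, because the connection is torsion free. It is also isotropic for the dual metric, so at each point it is a multiple of $\alpha$ or of $\beta$. By continuity it is a multiple of $\alpha$, and we let $f$ be a primitive.
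\end{proof}

\section{A Uniformization Theorem on arbitrary surfaces}\label{sec:positive}

The surfaces with virtually abelian fundamental group are the sphere, the plane, the projective plane, the M\"obius band, the annulus, the torus and the Klein bottle. Theorem \ref{thm:positive} therefore follows from the four propositions of this section.

\subsection{The general case}

\begin{Proposition}\label{prop:general}
Assume that $\Gamma$ is not virtually abelian. Then every positive complex metric on $S$ has a uniformizing pair of injective maps with disjoint images. Its monodromy is discrete and faithful.
\end{Proposition}

\begin{proof}
\emph{Step 1. Quasiconformal approximation.}
Let $\Hy^\pm$ be the upper and lower half-planes. Using an auxiliary complete hyperbolic metric, identify $\wS$ with $\Hy^+$, and label the structures so that $J_1$ induces the standard orientation. Each $\gamma\in\Gamma$ acts as $z\mapsto\hat\gamma(z)$ if $\gamma\in\Gamma^+$, and as $z\mapsto\hat\gamma(\bar z)$ otherwise, where $\hat\gamma$ is a M\"obius map with real coefficients. In the second case $\hat\gamma$ exchanges $\Hy^+$ and $\Hy^-$.

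Put $J_1$ on $\Hy^+$, and transport $J_2$ to $\Hy^-$ by $z\mapsto\bar z$. This gives a complex structure $J$ on $\C\setminus\R$ invariant under all the $\hat\gamma$. By positivity it induces the standard orientation on both half-planes, so it has a smooth Beltrami coefficient $\mu$ with $|\mu|<1$. The function $|\mu|$ is invariant, but its supremum may be $1$.

Let $\mu_n=\mu$ where $|\mu|\le1-1/n$, and $\mu_n=0$ elsewhere. Fix distinct points $p_0,p_1,p_\infty\in\Hy^+$. By the measurable Riemann mapping theorem \cite{AB}, there is a quasiconformal homeomorphism $F_n$ of $\CP$ with coefficient $\mu_n$ sending them to $0,1,\infty$. As $\mu_n$ is an invariant Beltrami coefficient, there are $\rho_n(\gamma)\in\PSL$ with
\begin{equation}\label{eq:equiv}
F_n\circ\hat\gamma=\rho_n(\gamma)\circ F_n .
\end{equation}

\emph{Step 2. The limit.}
On each relatively compact open subset of $\C\setminus\R$, the map $F_n$ is injective and $J$-holomorphic for large $n$. Moreover, every point has a neighbourhood on which all the $F_n$ omit the same two of the values $0,1,\infty$. Univalent functions omitting two fixed values form a normal family \cite[\S II.5]{LV}. Hence a subsequence converges locally uniformly to a $J$-holomorphic map $F\colon\C\setminus\R\to\CP$.

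By Hurwitz's theorem, $F$ is injective or constant on each half-plane. On $\Hy^+$ it takes the values $0,1,\infty$, so it is injective there.

\emph{Step 3. The limit is not constant on $\Hy^-$.}
For $\gamma\in\Gamma^+$, the images of $0,1,\infty$ under $\rho_n(\gamma)$ converge to the distinct points $F(\hat\gamma p_0),F(\hat\gamma p_1),F(\hat\gamma p_\infty)$. So $\rho_n(\gamma)$ converges to some $\rho(\gamma)\in\PSL$, and $F\circ\hat\gamma=\rho(\gamma)\circ F$ on both half-planes. The resulting action of $\Gamma^+$ on the open set $F(\Hy^+)$ is free and properly discontinuous. Thus $\rho(\Gamma^+)$ is a discrete group isomorphic to $\Gamma^+$.

If $F$ were constant on $\Hy^-$, this group would fix a point of $\CP$. It would then be an elementary Kleinian group, hence virtually abelian. This is impossible, since $\Gamma^+$ has finite index in $\Gamma$.

\emph{Step 4. Conclusion.}
Now $F$ is injective on each half-plane. Any value it takes on a half-plane is also taken there by $F_n$ for large $n$, again by Hurwitz's theorem. Since $F_n$ is injective, $F(\Hy^+)$ and $F(\Hy^-)$ are disjoint.

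The three-point argument of Step 3 now applies to every $\gamma\in\Gamma$, and \eqref{eq:equiv} passes to the limit. Hence $f_1(z)=F(z)$ and $f_2(z)=F(\bar z)$ form a uniformizing pair. Finally, $\rho$ is discrete and faithful because it defines a free and properly discontinuous action on $F(\C\setminus\R)$.
\end{proof}

If $\sup|\mu|<1$, in particular if $S$ is closed, the sequence $F_n$ is eventually constant. One then recovers Bers' construction and the quasi-Fuchsian monodromy of \cite{BE}.

\subsection{Surfaces with cyclic fundamental group}

\begin{Proposition}
Every positive complex metric on the sphere or on the plane has a uniformizing pair.
\end{Proposition}
\begin{proof}
Fix $x_0\in S$, and choose $J_j$-holomorphic embeddings $z_j\colon S\to\CP$ with $z_j(x_0)=0$. For the plane we take them with values in $\C$. For the sphere we require that they have their pole at the same point.

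Since the orientations are opposite, after rescaling $z_2$ we have
\[
z_2=\overline{z_1}+bz_1+O(|z_1|^2),\qquad |b|<1,
\]
near $x_0$. Therefore
\[
\Re(z_1z_2)\ge(1-|b|)|z_1|^2-O(|z_1|^3)\ge0
\]
on a neighbourhood $U$ of $x_0$. As the $z_j$ are injective and open, there is $\delta>0$ with $|z_1|,|z_2|\ge\delta$ outside $U$. So $z_1z_2$ omits the value $-\delta^2/2$, and the maps
\[
f_1=z_1,\qquad f_2=-\frac{\delta^2}{2z_2}
\]
are nowhere equal. At $x_0$, and at the pole if there is one, their values are $0$ and $\infty$ in some order.
\end{proof}

\begin{Proposition}
Every positive complex metric on the projective plane, the M\"obius band or the annulus has a uniformizing pair.
\end{Proposition}
\begin{proof}
In the first two cases $S^+=\wS/\Gamma^+$ is a sphere or an annulus, so there is a $J_1$-holomorphic embedding $f\colon S^+\to\CP$. The deck involution $\tau$ of $S^+\to S$ exchanges $J_1$ and $J_2$ and has no fixed point. Hence $(f,f\circ\tau)$ lifts to a uniformizing pair with trivial $\rho$.

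Let now $S$ be an annulus and let $\gamma$ generate $\Gamma$. There are $J_j$-biholomorphisms
\[
z_j\colon\wS\to\{a_j<\Im z<b_j\},\qquad -\infty\le a_j<b_j\le+\infty,
\]
with $z_j\circ\gamma=z_j+1$. The difference $u=z_1-z_2$ is a function on $S$. It is enough to find a value $c$ omitted by $u$, for then $(z_1,z_2+c)$ is a uniformizing pair.

The map $z_2\circ z_1^{-1}$ commutes with $z\mapsto z+1$ and reverses orientation. It therefore sends the upper end of one quotient cylinder to the lower end of the other. It follows that $\Im u$ tends to $b_1-a_2\in(-\infty,+\infty]$ at one end of $S$, and to $a_1-b_2\in[-\infty,+\infty)$ at the other. For a real number $t$ different from both limits, the set $\{\Im u=t\}$ is compact. So $u$ omits all but a bounded part of the line $\R+it$.
\end{proof}

\subsection{The torus and the Klein bottle}
Here we do not assume positivity.

\begin{Proposition}\label{prop:torus}
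Every elliptic complex metric on the torus or on the Klein bottle has a uniformizing pair.
\end{Proposition}
\begin{proof}
In all cases $\wS/\Gamma^+$ is a torus. So there are $J_j$-biholomorphisms $z_j\colon\wS\to\C$ with
\[
z_j\circ\gamma=z_j+\omega_j(\gamma)\qquad(\gamma\in\Gamma^+),
\]
where $\omega_j$ is an isomorphism onto a lattice. We will use repeatedly that $\Gamma^+$-invariant continuous functions are bounded.

\emph{Case 1: $S$ is a torus and $\Gamma^+=\Gamma$.}
If $\omega_1$ and $\omega_2$ are proportional, rescale $z_2$ so that they are equal. Then $z_1-z_2$ is bounded, and $(z_1,z_2+c)$ is a uniformizing pair for large $c$.

Otherwise $\omega_1,\omega_2$ form a basis of $\operatorname{Hom}(\Gamma,\C)$. Choose $a_1,a_2\in\C$ so that $a_1\omega_1-a_2\omega_2$ is a non-zero homomorphism to $2\pi i\Z$. Neither $a_j$ vanishes, because a lattice is not contained in a real line. The maps
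\[
f_1=e^{a_1z_1},\qquad f_2=Re^{a_2z_2}
\]
have the same multipliers, and $\Re(a_1z_1-a_2z_2)$ is bounded. Thus $|f_1|<|f_2|$ everywhere if the constant $R>0$ is large.

\emph{Case 2: $S$ is a torus and $\Gamma^+\ne\Gamma$.}
Take $\sigma\in\Gamma\setminus\Gamma^+$. We may choose $z_2=z_1\circ\sigma$, and then $\omega_1=\omega_2$ because $\Gamma$ is abelian. Set $p=\omega_1(\sigma^2)$, so that $z_2\circ\sigma=z_1+p$. The function $v=z_2-z_1-p/2$ is bounded. Choose $a>0$ with $a|v|<\pi$, and put
\[
f_1=e^{az_1},\qquad f_2=-e^{a(z_2-p/2)}.
\]
Then $f_2/f_1=-e^{av}\ne1$. The pair is equivariant, with $\rho(\gamma)$ the multiplication by $e^{a\omega_1(\gamma)}$ for $\gamma\in\Gamma^+$, and $\rho(\sigma)$ the multiplication by $-e^{ap/2}$.

\emph{Case 3: $S$ is a Klein bottle.}
Since $S$ is not orientable, the metric is positive. Hence
\[
\Gamma=\langle\sigma,\beta\mid\sigma\beta\sigma^{-1}=\beta^{-1}\rangle,\qquad \Gamma^+=\langle\sigma^2,\beta\rangle .
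\]
Normalize $z_1$ by $\omega_1(\sigma^2)=2\pi i$, and set $z_2=z_1\circ\sigma$ and $q=\omega_1(\beta)$. Then
\[
z_1\circ\beta=z_1+q,\qquad z_2\circ\beta=z_2-q,\qquad z_2\circ\sigma=z_1+2\pi i ,
\]
so $\Re(z_1+z_2)$ is bounded. For large $R$, the maps
\[
f_1=e^{z_1},\qquad f_2=Re^{-z_2}
\]
satisfy $|f_1|<|f_2|$. They are equivariant with $\rho(\beta)(w)=e^qw$ and $\rho(\sigma)(w)=R/w$.
\end{proof}

\section{Beyond positive complex metrics}\label{sec:beyond}

\subsection{Elliptic metrics are uniformizable}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}, part 1)]
If $S$ is closed, Lemma \ref{lem:torus} shows that $g$ is positive or $S$ is a torus. We conclude by Theorem \ref{thm:positive} and Proposition \ref{prop:torus}.

Let $S$ be open. The pairs $(x,L)$, with $L$ an isotropic line at $x$, form a double cover $X\to S$, possibly disconnected, with deck involution $\tau$. Give $X$ the complex structure whose antiholomorphic tangent line at $(x,L)$ is $L$. The components of $X$ are open Riemann surfaces. By the theorem of Gunning and Narasimhan \cite{GN}, every open Riemann surface has a holomorphic function without critical points, so $X$ has a nowhere vanishing holomorphic $1$-form $\omega$.

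The tensor $\omega\cdot\tau^*\omega$ descends to a complex metric on $S$ conformal to $g$, which locally has the form $dz_1\cdot dz_2$. The frame dual to $(dz_1,dz_2)$ consists of commuting vector fields with constant inner products. By the Koszul formula it is parallel, so the metric is flat.
\end{proof}

For positive metrics we can now list all the constants that occur.

\begin{Cor}
A conformal class of positive complex metrics on $S$ fails to contain a metric of constant curvature $c\in\C$ if and only if $c=0$ and $S$ is closed with $\chi(S)\ne0$.
\end{Cor}
\begin{proof}
For $c\ne0$ use Theorem \ref{thm:positive}. Let $c=0$. Open surfaces have just been treated. On the torus and on the Klein bottle, the metric $dz_1\cdot dz_2$ from the proof of Proposition \ref{prop:torus} is invariant and flat. On the other closed surfaces, flat metrics are excluded by the formula $\int K\,dA=2\pi\chi$ of \cite[\S 6.2]{BE}, applied on the orientation cover if necessary.
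\end{proof}

\subsection{Metrics with a real isotropic vector}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}, part 2)]
In suitable coordinates $(x,y)$ centred at $x_0$, we can write
\[
g=\alpha\cdot\beta,\qquad \alpha=dx+b\,dy,\qquad b(0)=0,
\]
with $b$ a smooth complex function. We will perturb only $\alpha$.

\emph{Step 1. Creating a fold.}
Approximate $b$ by a polynomial in $C^k$, for any given $k$. Correct the polynomial by a small affine term, and glue it to $b$ with a fixed cutoff function. After this arbitrarily small perturbation, we may assume that $b$ is a polynomial near $0$, with $b(0)=0$ and $\Im b_y(0)\ne0$.

By the Cauchy--Kovalevskaya theorem, there is a function $Z$ near $0$ with $Z_y=bZ_x$ and $Z(x,0)=x$. It satisfies
\[
dZ=Z_x\alpha,\qquad dZ(0)=dx,\qquad Z_{yy}(0)=b_y(0).
\]
Thus $s=\Re Z$ can replace $x$ as a coordinate, and $\Im Z$ has a non-degenerate critical point at the origin on the curve $s=0$. The Morse lemma with a parameter gives coordinates $(s,t)$ centred at $x_0$ in which
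\[
Z=s+i\big(\psi(s)\pm t^2\big),
\]
with $\psi$ real. So $Z(s,t)=Z(s,-t)$, and $Z$ is a diffeomorphism on each side of $t=0$. Absorbing $Z_x$ into $\beta$, we have $g=dZ\cdot\beta$ near $x_0$.

\emph{Step 2. The perturbation.}
For large $j$, let $D_j$ be the closed disc with centre $(0,2^{-j})$ and radius $2^{-j-3}$ in these coordinates. The discs are disjoint. Let $\mu_j\ge0$ be a smooth function, not identically zero, supported in the interior of $D_j$. If the $\mu_j$ decrease fast enough, then $\mu=\sum\mu_j$ is smooth and as small as we wish. Set
\[
g'=(dZ+\mu\,d\overline Z)\cdot\beta
\]
near $x_0$, and $g'=g$ elsewhere.

\emph{Step 3. The obstruction.}
Suppose that $g'$ is uniformizable near $x_0$. By Lemma \ref{lem:integral}, there are $f$ and $\kappa$ with
\[
df=\kappa\,(dZ+\mu\,d\overline Z),\qquad\kappa(0)\ne0,
\]
on a square $\{|s|,|t|<r\}$. We take $r=\frac32 2^{-m}$ with $m$ large, so that the square contains $D_j$ for $j\geq m$ and misses the other discs.

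On the lower half of the square $\mu=0$. Hence $f_-(s,t):=f(s,-t)$ is a holomorphic function of $Z$ on the whole upper half. Let $W$ be the upper half minus the discs. It is open and connected, and $f-f_-$ is a holomorphic function of $Z$ on $W$. This function extends continuously by zero to the boundary segment $\{t=0,\ r/2<s<r\}$, whose image under $Z$ is a smooth arc. By Morera's theorem and the identity principle, $f=f_-$ on $W$, and hence on each $\partial D_j$ with $j\ge m$. The theorems of Cauchy and Stokes now give
\[
0=\int_{\partial D_j}f\,dZ=\int_{D_j}\kappa\,\mu_j\,d\overline Z\wedge dZ=\pm4i\int_{D_j}\kappa\,\mu_j\,t\,ds\,dt .
\]
But $\mu_jt\ge0$ is not identically zero, and $\Re(\kappa/\kappa(0))>0$ on $D_j$ for large $j$. This is a contradiction.
\end{proof}

Since ellipticity is an open condition in the Whitney topology, the last assertion of Theorem \ref{thm:elliptic} follows from parts 1) and 2).

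\subsection{Proof of Theorem \ref{thm:plane}}
Our metric will be $dz\cdot dh$, for an orientation-preserving diffeomorphism $h$ of $\C$ which is nowhere conformal, but which agrees with complex linear maps on a sequence of circles.

Choose a smooth function $a\colon[0,\infty)\to\C$ such that
\begin{equation}\label{eq:slow}
|a'(t)|\le\frac1{20(1+t)}
\end{equation}
and such that every complex number is the limit of a subsequence of $(a(2\pi j))_{j\ge1}$. This is possible because the right-hand side of \eqref{eq:slow} has infinite integral: we can let $a$ pass through each point of $\mathbb Q+i\mathbb Q$ at arbitrarily large times, and $a'\to0$. Define
\[
p(z)=z+\frac{e^{i|z|^2}-1}{10z},\qquad h(z)=e^{a(|z|^2)}\,p(z).
\]
Both functions are smooth on $\C$ and vanish at $0$.

\begin{Lemma}
The map $h$ is a diffeomorphism of $\C$ with $0<|h_{\bar z}|<|h_z|$ everywhere.
\end{Lemma}
\begin{proof}
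Using $|e^{it}-1|\le t$, we find
\[
|p-z|\le\frac{|z|}{10},\qquad |p_{\bar z}|=\frac1{10},\qquad |p_z-1|\le\frac15 .
\]
Moreover $e^{-a}h_{\bar z}=p_{\bar z}+a'zp$ and $e^{-a}h_z=p_z+a'\bar zp$, and $|a'zp|\le11/200$ by \eqref{eq:slow}. Therefore
\[
\frac9{200}\le|e^{-a}h_{\bar z}|\le\frac{31}{200},\qquad |e^{-a}h_z|\ge\frac{149}{200}.
\]
Integrating \eqref{eq:slow} gives $|h(z)|\ge C|z|(1+|z|^2)^{-1/20}$ with $C>0$. So $h$ is a proper local diffeomorphism of $\C$, hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The tensor $g=dz\cdot dh$ is non-degenerate because $h_{\bar z}\ne0$. It is elliptic because neither $dz$ nor $dh$ vanishes on a non-zero real vector.

Suppose that $g$ is conformal to a metric of non-zero constant curvature, which we may take to be $-1$. Let $f_1,f_2$ be given by Theorem \ref{thm:dev}. After exchanging them if necessary, $df_1$ and $df_2$ are non-zero multiples of $dz$ and $dh$ respectively. Thus $f_1=F$ and $f_2=G\circ h$ for non-constant meromorphic functions $F,G$ on $\C$. Write $F=F_1/F_0$ and $G=G_1/G_0$ as quotients of entire functions without common zeros. The entire function
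\[
\Phi(z,w)=F_1(z)G_0(w)-F_0(z)G_1(w)
\]
vanishes exactly where $F(z)=G(w)$. Since $f_1$ and $f_2$ are nowhere equal, $\Phi(z,h(z))$ has no zeros. In particular $\Phi(0,0)\ne0$, and $\Phi(z,h(z))$ has winding number zero along every circle.

On the circle $|z|^2=2\pi j$ we have $h(z)=A_jz$, where $A_j=e^{a(2\pi j)}$. By the argument principle, the holomorphic function $z\mapsto\Phi(z,A_jz)$ has no zeros inside this circle.

Every $A\in\C^*$ is the limit of a subsequence of $(A_j)$. By Hurwitz's theorem, $z\mapsto\Phi(z,Az)$ has no zeros in $\C$ or vanishes identically. The second possibility is excluded by $\Phi(0,0)\ne0$. Hence $\Phi$ has no zeros on $\C^*\times\C^*$, which means that $F(\C^*)$ and $G(\C^*)$ are disjoint. But $G(\C^*)$ is open and non-empty, and $F(\C^*)$ is dense in $\CP$ by Liouville's theorem. This is a contradiction.
\end{proof}

\section{Infinitely many uniformizing metrics in one conformal class}\label{sec:infinite}

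We now prove Theorem \ref{thm:infinite}. We first build infinitely many real projective structures on one Riemann surface. Then we find one flow which separates each developing map from its complex conjugate. Let $n\ge3$ be the genus of $S$ plus one.

\subsection{Grafted quadrilaterals}
For $\ell>0$, define $\eta_\ell\colon[0,\ell]\to(0,\pi/2)$ by
\[
\sin\eta_\ell(s)=\kappa_\ell\cosh(s-\ell/2),
\]
where the constant $\kappa_\ell$ is fixed by $\tan\eta_\ell(0)=\cot(\pi/n)\coth(\ell/2)$. Then $\eta_\ell'(\ell)=-\eta_\ell'(0)=\cot(\pi/n)$. For an integer $k\ge0$, the region
\[
Q_{\ell,k}=\{s+i\theta\ |\ 0\le s\le\ell,\ |\theta|\le2\pi k+\eta_\ell(s)\}
\]
is therefore a curvilinear quadrilateral with four angles equal to $\pi/n$. Number its sides cyclically, so that sides $1$ and $3$ lie on $s=0$ and $s=\ell$.

Let $E(\zeta)=ie^\zeta$. It maps $Q_{\ell,0}$ conformally onto a geodesic quadrilateral $P_\ell\subset\Hy^+$: the vertical sides go to the circles $|z|=1$ and $|z|=e^\ell$, and the other two go to the circles
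\[
\pm2\Re z=\kappa_\ell\big(e^{-\ell/2}|z|^2+e^{\ell/2}\big).
\]
For every $k$, the map $E$ sends the sides of $Q_{\ell,k}$ into the same four circles. It sends sides $2$ and $4$ onto the corresponding sides of $P_\ell$.

Set $P=P_1$. By Poincar\'e's polygon theorem, $P$ is a fundamental domain for the group $G$ generated by the reflections $r_1,\dots,r_4$ in its sides, with defining relations $r_j^2=(r_jr_{j+1})^n=1$. The assignment $r_jr_{j+1}\mapsto(-1)^j$ defines a homomorphism from the orientation-preserving subgroup of $G$ onto $\Z/n\Z$. Its kernel $\Gamma$ is torsion free, and
\[
\chi(\Hy^+/\Gamma)=n\big(2-4(1-1/n)\big)=4-2n .
\]
So we may identify $S$ with $\Hy^+/\Gamma$.

The modulus of the family of curves joining the vertical sides of $Q_{\ell,k}$ is continuous in $\ell$. Comparison with rectangles shows that it lies between $4\pi k/\ell$ and $(4\pi k+\pi)/\ell$. Hence for each $k\ge1$ there is $\ell_k$ for which it equals the corresponding modulus of $P$, and $\ell_k\to\infty$. Let
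\[
Z_k\colon P\to Q_{\ell_k,k}
\]
be the conformal map respecting the numbering of the sides.

Let $\rho_k$ be the isomorphism from $G$ onto the reflection group of $P_{\ell_k}$ which respects the numbering. We let the latter group act on $\CP$ by inversions. It preserves $\Hy^+$ and commutes with complex conjugation, and $\rho_k|_\Gamma$ is Fuchsian. By Schwarz reflection, $E\circ Z_k$ extends to a $\rho_k$-equivariant holomorphic map
\[
F_k\colon\Hy^+\to\CP .
\]
This map is locally injective. At a vertex of the tiling, this holds because the angles in the source and in the target are both $\pi/n$.

\subsection{A common monotonicity property}
Let $D$ be the infinite dihedral group generated by $r_1$ and $r_3$, and let $\Sigma=D\cdot P$. Map $P$ conformally onto a rectangle $[0,1]\times[-M,M]$, with sides $1$ and $3$ going to $x=0$ and $x=1$. By reflection we get a coordinate $x+iy$ identifying $\Sigma$ with the strip $\R\times[-M,M]$. In this coordinate the orientation-preserving elements of $D$ are translations.

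\begin{Lemma}\label{lem:monotone}
For every $k\ge1$, we have $F_k(\partial\Sigma)\subset\Hy^+$, and $|F_k|$ is strictly increasing along each horizontal line of $\Sigma$.
\end{Lemma}
\begin{proof}
The set $F_k(\partial\Sigma)$ consists of $\rho_k(D)$-translates of two sides of $P_{\ell_k}$, which gives the first claim.

Extend $Z_k$ to $\Sigma$ by reflection, so that $\log|F_k|=\Re Z_k$ there. Sides $2$ and $4$ of $Q_{\ell_k,k}$ are graphs over $[0,\ell_k]$, so $\Re Z_k$ is strictly increasing along both boundary lines of the strip. For $t>0$, the function
\[
\Re Z_k(x+t+iy)-\Re Z_k(x+iy)
\]
is thus positive on the boundary. It is also continuous, harmonic in the interior and $2$-periodic in $x$. By the minimum principle it is positive everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infinite}}

\begin{proof}
\emph{Step 1. The conformal classes.}
Choose a smooth function $c$ on $[-M,M]$ which is positive in the interior and vanishes to infinite order at $\pm M$. Let $V_0=c(y)\,\partial_x$ on $\Sigma$.

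The $G$-translates of $\Sigma$ cover $\Hy^+$ and have disjoint interiors, and the stabilizer of $\Sigma$ in $G$ is $D$. In each $\Gamma$-orbit of translates choose one strip $\delta\Sigma$, put the vector field $\delta_*V_0$ on it, and extend by $\Gamma$-invariance. This is consistent, because an element of $\Gamma$ preserving $\delta\Sigma$ preserves orientation, and so acts on it as a translation.

The resulting field $V$ is smooth. Indeed, the coordinate $x+iy$ extends holomorphically across $\partial\Sigma$ away from the vertices. At a vertex it is, up to an additive constant, the power $\xi^{n/2}$ of a local holomorphic coordinate $\xi$. The derivatives of this change of coordinates and of its inverse grow at most polynomially, so $V$ vanishes to infinite order along the boundaries of the strips.

Let $\varphi_t$ be the flow of $V$, which commutes with $\Gamma$, and let $J$ be the complex structure of $\Hy^+$. Define $\mathcal C_t$ as the conformal class with
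\[
J_1=J,\qquad J_2=\varphi_t^*(-J).
\]
These classes are positive, their isotropic lines depend smoothly on $t$, and $\mathcal C_0$ contains the hyperbolic metric.

\emph{Step 2. The uniformizing pairs.}
Fix $t\ne0$. For $k\ge1$ set
\[
f_1=F_k,\qquad f_2=\overline{F_k\circ\varphi_t}.
\]
Each $f_j$ is $J_j$-holomorphic and locally injective. Both are equivariant under $\rho_k|_\Gamma$, since $\rho_k(G)$ commutes with conjugation. For the same reason, in order to show that they are nowhere equal, it is enough to consider the strip $\Sigma$ with the flow of $V_0$.

At an interior point of $\Sigma$, the flow is a non-trivial horizontal displacement. So $|f_1|\ne|f_2|$ there, by Lemma \ref{lem:monotone}. A point of $\partial\Sigma$ is fixed by the flow, so there $f_1\in\Hy^+$ and $f_2\in\Hy^-$.

Each $k\geq1$ therefore gives a metric of curvature $-1$ in $\mathcal C_t$, with Fuchsian monodromy $\rho_k|_\Gamma$. The element $(r_3r_1)^n$ belongs to $\Gamma$, and $\rho_k$ sends it to $z\mapsto e^{2n\ell_k}z$. Since $\ell_k\to\infty$, infinitely many of these monodromies are pairwise non-conjugate. By Theorem \ref{thm:dev}, the corresponding metrics are distinct.
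\end{proof}

\end{document}
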